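# Weak Antilocalization Determines the Spin Splitting in Quantum Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-localization magnetoconductivity of a [001] quantum well is studied in the diffusion approximation for arbitrary Rashba, linear Dresselhaus, and cubic Dresselhaus terms. It is shown that one curve, known on any interval of magnetic fields, determines the dephasing field and all three spin-orbit fields. The only ambiguities are the interchange of the two linear terms and their known cancellation when they are equal and the cubic term is absent. Explicit inversion formulas are derived. They rest on an exact law of nonadditivity: the difference of the two linear fields first enters at second order and their sum at third order, with coefficients found in closed form at every magnetic field. It is also proved that no finite formula of the Hikami–Larkin–Nagaoka type, built from digamma functions, logarithms, and algebraic functions, can give the magnetoconductivity for arbitrary Rashba and Dresselhaus terms.

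## I. Introduction

Interference between time-reversed trajectories lowers the conductivity of a disordered two-dimensional electron gas. A perpendicular magnetic field destroys this interference. Spin precession weakens the triplet part of the interference and spares the singlet part, which has the opposite sign. The resulting antilocalization curve is widely used to measure spin splittings.

Hikami, Larkin, and Nagaoka [1] and Altshuler, Aronov, Larkin, and Khmelnitskii (AALKh) [2] expressed the curve through digamma functions and spin relaxation rates. Iordanskii, Lyanda-Geller, and Pikus [3] showed that a splitting linear in the wave vector does not act merely as a relaxation rate. Pikus and Pikus [4] found that equal Rashba and Dresselhaus terms cancel.

Knap *et al.* [5] developed the theory with both linear terms and the cubic term, and fitted its four parameters to data. They gave analytic formulas for the case of a single linear term and for the case of exact cancellation, and otherwise diagonalized the Cooperon numerically. Quite different parameter sets fitted their data almost equally well. At high densities they could extract only the difference of the two linear fields.

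Later work extended the calculation of the curve. Punnoose [6] reduced the result for one linear term to a finite digamma formula. Golub and Glazov [7] went beyond the diffusion approximation, numerically when both linear terms are present. Approximate closed forms near the cancellation point, the persistent spin helix, were given in Refs. [8–10]. Marinescu *et al.* [11] proposed a quasiclassical formula for arbitrary couplings, which was found in Ref. [10] to differ significantly from the Landau-level theory.

To our knowledge, two questions have remained unanswered. The first is whether the curve determines the parameters at all, or whether different spin splittings can give the same curve. The second is whether a general closed form exists, a problem described in Ref. [9] as long-standing and unresolved. Its nonexistence has been asserted [6], but the available reason is only that the Cooperon matrix no longer splits into finite blocks. That does not exclude a closed form for the trace of its inverse.

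In this work we answer both questions for the full theory of Ref. [5]. Section II derives exact properties of the curve. Section III inverts them for the four parameters. Section IV proves that a general digamma formula does not exist.

## II. Theory

### A. Cooperon for arbitrary spin splitting

We use the model of Ref. [5]: diffusive motion, a constant dephasing time $\tau_\varphi$, and no Zeeman or Elliott–Yafet terms. Rates are converted to magnetic fields by the factor $\hbar c/4eD$, where $D$ is the diffusion coefficient. The dephasing field is $h=H_\varphi>0$. The linear Dresselhaus and Rashba fields are $H^{(1)}_{SO}$ and $H^{(2)}_{SO}$, and the cubic field is $g=H^{(3)}_{SO}\ge0$. We define

$$
\Sigma=H^{(1)}_{SO}+H^{(2)}_{SO},\qquad \Delta=\left|H^{(2)}_{SO}-H^{(1)}_{SO}\right|,\qquad a,b=\left|\sqrt{H^{(2)}_{SO}}\pm\sqrt{H^{(1)}_{SO}}\right| ,\tag{1}
$$

so that $a^2+b^2=2\Sigma$ and $ab=\Delta$.

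After completing the squares and rotating the coordinate and spin axes, the singlet and triplet Cooperon operators of Ref. [5] become

$$
\mathcal H_S=q^2+h,\qquad 
\mathcal H_T=(q_x+aJ_y)^2+(q_y+bJ_x)^2+h+g(1+P).\tag{2}
$$

Here $[q_x,q_y]=iB/2$, so $q^2$ has eigenvalues $B(n+\tfrac12)$. The spin-1 matrices are taken in the Cartesian basis, $(J_k)_{ij}=-i\epsilon_{kij}$, and $P=1-J_z^2$ is the projector on the $z$ axis. Rotations by $\pi$ and $\pi/2$ show that the spectrum is unchanged by $a\to-a$, by $b\to-b$, and by $a\leftrightarrow b$.

The correction to the conductivity is

$$
\delta\sigma(B)=-\sigma_0B\left(\mathrm{Tr}\,\mathcal H_T^{-1}-\mathrm{Tr}\,\mathcal H_S^{-1}\right),\qquad \sigma_0=\frac{e^2}{4\pi^2\hbar}.\tag{3}
$$

The traces are cut off at the transport field $H_{tr}$. The magnetoconductivity $f(B)=[\delta\sigma(B)-\delta\sigma(0)]/\sigma_0$ has a finite limit as $H_{tr}\to\infty$, and this limit is the object of the diffusion theory. In terms of $Z_{S,T}=B\,\mathrm{Tr}\,e^{-t\mathcal H_{S,T}}$,

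$$
f(B)=\int_0^\infty\!dt\,\Big[(Z_T-Z_S)_{B=0}-(Z_T-Z_S)_{B}\Big],\qquad Z_S=e^{-ht}z,\qquad z=\frac{B}{2\sinh(Bt/2)} .\tag{4}
$$

### B. Weak magnetic fields

The Feynman–Kac formula writes $Z_T$ as an average over closed Brownian trajectories of duration $t$, the usual trajectory picture of weak localization [12]:

$$
Z_T=\frac{e^{-ht}}{t}\left\langle e^{iBA}\,\mathrm{Tr}\,U\right\rangle ,\qquad \left\langle e^{iBA}\right\rangle=tz .
$$

Here $A$ is half the signed area of the trajectory. The matrix $U$ is the ordered product of the rotations $\exp[-i(aJ_y\,dx+bJ_x\,dy)]$ and the damping factors $\exp[-g(1+P)\,dt]$. It is real, and $\|U\|\le e^{-gt}$ for every trajectory. Since $Z_T$ is real,

$$
f(B)=\int_0^\infty\frac{dt}{t}\,e^{-ht}\,\big\langle(1-\cos BA)(\mathrm{Tr}\,U-1)\big\rangle .\tag{5}
$$

Expanding $tz$ in $B$ gives $\langle A^{2k}\rangle=\mu_kt^{2k}$, where $\mu_k=(1-2^{1-2k})|\mathsf B_{2k}|$ and $\mathsf B_{2k}$ are the Bernoulli numbers. Equation (5) can therefore be differentiated under the integral any number of times. For $k\ge1$ we normalize the derivatives as

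$$
r_k=\frac{(-1)^kf^{(2k)}(0)}{\mu_k(2k-1)!}
=\frac{1}{\mu_k(2k-1)!}\int_0^\infty\frac{dt}{t}\,e^{-ht}\big\langle A^{2k}(1-\mathrm{Tr}\,U)\big\rangle .\tag{6}
$$

The first term in the bracket gives exactly $h^{-2k}$. In the second, $A^{2k}\ge0$ and $|\mathrm{Tr}\,U|\le3e^{-gt}$. Hence, for any linear terms,

$$
\left|r_k-h^{-2k}\right|\le 3\,(h+g)^{-2k}.\tag{7}
$$

This is a quantitative form of the observation that dephasing sets the width of the central antilocalization peak [13].

### C. Strong magnetic fields

Set $\lambda=B^{-1/2}$ and $\mathbf q=\sqrt B\,\hat{\mathbf q}$. Then $\mathcal H_T/B=N+W$, where $N=\hat q^2$ has eigenvalues $n+\frac12$ and

$$
W=2\lambda(a\hat q_xJ_y+b\hat q_yJ_x)+\lambda^2(M+h),\qquad M=\mathrm{diag}\,(a^2+g,\;b^2+g,\;a^2+b^2+2g).
$$

Define

$$
\mathcal T=\mathrm{Tr}\left[(N+W)^{-1}-N^{-1}\right]=-\mathrm{Tr}\left[N^{-1}W(N+W)^{-1}\right].\tag{8}
$$

The operator $N^{-1/2}W$ is bounded, so the singular values of the last product are $O(n^{-3/2})$. The trace thus converges absolutely, and $\mathcal T$ is analytic in $\lambda,a,b,h,g$ wherever $N+W$ is invertible. This includes all real $\lambda$, since $\mathcal H_T\ge h$ and $N\ge\frac12$. By the analytic Fredholm theorem, $\mathcal T$ is also meromorphic in $h$ in the whole complex plane.

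Adding and subtracting spinless terms in Eq. (4), we get

$$
f(B)=2\ln B-\mathcal T-\psi\!\left(\tfrac12+\tfrac hB\right)+G(h)+\ln h+\text{const}.\tag{9}
$$

Here $\psi$ is the digamma function, the constant is a pure number, and

$$
G(h)=\int\frac{d^2q}{\pi}\,\mathrm{Tr}\left[\mathcal H_T(\mathbf q)^{-1}-(q^2+1)^{-1}\right]\tag{10}
$$

is the zero-field triplet term.

It follows that $f$ is real-analytic for all $B>0$. The reflection $\hat{\mathbf q}\to-\hat{\mathbf q}$ shows that $\mathcal T$ is even in $\lambda$. At large $B$ there is therefore a convergent expansion

$$
f(B)=2\ln B+c_0+\frac{c_1}{B}+\frac{c_2}{B^2}+\frac{c_3}{B^3}+\dots\tag{11}
$$

For $k\ge1$, the coefficient $c_k$ is a homogeneous polynomial of degree $k$ in $h,g,a^2,b^2$.

### D. Nonadditivity of the spin-splitting terms

Put $v=h+g$ and $Z_T=e^{-vt}z\,\Phi$. The function $\Phi$ is even in $a$ and $b$ and symmetric between them. It is therefore a power series in $\Sigma$, $\Delta^2$, and $g$. We count $\Sigma$, $\Delta$, and $g$ as first order and find all terms through third order.

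The larger linear term can be removed by a gauge transformation, as in Refs. [9,14]. With $\theta=2aq_y/B$, conjugation by $e^{i\theta J_y}$ turns $q_x+aJ_y$ into $q_x$ and gives

$$
\mathcal H_T\;\to\; q^2+v+2b\,q_yJ(\theta)+b^2J(\theta)^2+gP(\theta).\tag{12}
$$

Here $J(\theta)$ and $P(\theta)$ are $J_x$ and $P$ rotated through $\theta$ about the $y$ axis. They satisfy

$$
\mathrm{Tr}\,J(\theta)J(\theta')=2\cos(\theta-\theta'),\qquad \mathrm{Tr}\,P(\theta)P(\theta')=\cos^2(\theta-\theta').
$$

For a perturbation $V$ of $q^2$, the second-order term of the heat trace is

$$
\frac t2\int_0^td\tau\,\mathrm{Tr}\left[e^{-(t-\tau)q^2}Ve^{-\tau q^2}V\right].
$$

Our perturbations depend on the orbital motion only through $q_y$. In the thermal state of the oscillator $q^2$, the variable $q_y(\tau)$ is Gaussian, with covariance

$$
K(\tau)=\frac B4\,\frac{\cosh B(t/2-\tau)}{\sinh(Bt/2)} .
$$

It is convenient to introduce

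$$
w(\tau)=\frac{4[K(0)-K(\tau)]}{B^2}.\tag{13}
$$

This function obeys $w''=-4K$, $w(0)=w(t)=0$, and $w'(0)=-w'(t)=1$.

The Gaussian variables $q_y(\tau)\pm q_y(0)$ are independent. Writing $\vartheta=\theta(\tau)-\theta(0)$, we obtain

$$
\langle\cos2\vartheta\rangle=e^{-4a^2w},\qquad
\langle q_y(\tau)q_y(0)\cos\vartheta\rangle=\left(K+\tfrac14a^2B^2w^2\right)e^{-a^2w}.\tag{14}
$$

For $g=0$, the term of order $b^2$ in $\Phi$ is then

$$
-2b^2t+b^2t\int_0^t\left(a^2B^2w^2-w''\right)e^{-a^2w}\,d\tau .
$$

When $w''$ is integrated by parts, the boundary term cancels $-2b^2t$. Thus, for any $a$,

$$
\Phi\big|_{g=0}=3+a^2b^2\,t\int_0^t\left(B^2w^2-w'^2\right)e^{-a^2w}\,d\tau+O(b^4).\tag{15}
$$

In the same way,

$$
\Phi\big|_{b=0}=3-gt+\frac{g^2t}{4}\int_0^t\left(1+e^{-4a^2w}\right)d\tau+O(g^3).\tag{16}
$$

For $a=b=0$ we have exactly $\Phi=2+e^{-gt}$.

These results fix every monomial through third order except $g\Delta^2$, whose coefficient vanishes for the following reason. The term of $\Phi$ linear in $g$ is proportional to $\langle e^{iBA}\,\mathrm{Tr}\,PU_0\rangle$, where $U_0$ is the rotation accumulated at $g=0$. Write $U_0=e^{\Xi}$, with $\Xi$ antisymmetric. On a closed trajectory $\Xi$ starts at second order in $(a,b)$, with a term proportional to $[J_x,J_y]=iJ_z$. This term annihilates the unit vector $\mathbf e_z$. Hence

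$$
\mathrm{Tr}\,PU_0=1-\tfrac12|\Xi\mathbf e_z|^2+\dots
$$

differs from unity only at sixth order in $(a,b)$, whereas $\Delta^2$ is of fourth order.

Through third order, therefore,

$$
\Phi=2+e^{-gt}+\Delta^2tI_0-2\Sigma\, t\left(\Delta^2I_1+g^2I_2\right),\tag{17}
$$

where

$$
I_0=\int_0^t(B^2w^2-w'^2)\,d\tau,\qquad I_1=\int_0^t(B^2w^2-w'^2)\,w\,d\tau,\qquad I_2=\int_0^tw\,d\tau .
$$

The remaining integrals are done in the Appendix. Let $x=(h+g)/B$, $F(x)=\psi(\frac12+x)-\ln x$, and $u(x)=xF'(x)$. Up to terms of fourth order in the spin-orbit fields,

$$
\boxed{\,f=2F(x)+F\!\left(x+\tfrac gB\right)-F\!\left(\tfrac hB\right)+\frac{\Delta^2}{B^2}\,\phi_0(x)+\frac{\Sigma}{B^3}\left[\Delta^2\phi_1(x)+g^2\phi_2(x)\right]}\tag{18}
$$

with

$$
\phi_0=4(xu)'-\frac1{3x^2},\qquad 
\phi_1=2\left[(1+4x^2)u\right]'+\frac2{15x^3},\qquad 
\phi_2=4u'-\frac2{3x^3}.\tag{19}
$$

The first three terms of Eq. (18) are the AALKh formula for the cubic term alone. The $\phi_0$ term is the second-order effect of the field shift $B\to B\pm2\Delta$, an idea known from Refs. [6,14]. The last term is the first to depend on $\Sigma$.

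Terms of fourth order cannot contribute to $c_1$, $c_2$, or $c_3$, because $c_k$ has degree $k$. The pure powers of $x$ in Eq. (19) contribute only to $c_0$. Using

$$
\psi(\tfrac12+x)=\psi(\tfrac12)+\tfrac{\pi^2}{2}x-7\zeta(3)x^2+\tfrac{\pi^4}{6}x^3+\dots,
$$

we obtain three identities that are exact at any strength of the couplings:

$$
\begin{aligned}
c_1&=\pi^2(h+2g),\\
c_2&=-14\zeta(3)(h+g)(h+3g)-4\Delta^2,\\
c_3&=\frac{\pi^4}{6}\left[2(h+g)^3+(h+2g)^3-h^3\right]+4\pi^2(h+g)\Delta^2+\pi^2\,\Sigma\,(\Delta^2+2g^2).
\end{aligned}\tag{20}
$$

## III. Determination of the spin-splitting parameters

### A. Inversion formulas

Suppose that $f$ is known on an interval of positive fields, however short. By Sec. II C it has a unique analytic continuation to all $B>0$. The numbers $r_k$ and $c_k$ are therefore determined.

If $g>0$, Eq. (7) gives $|r_k|^{-1/2k}\to h$, while $c_1/\pi^2=h+2g>h$. If $g=0$, Eq. (7) gives $\liminf|r_k|^{-1/2k}\ge h$, while $c_1/\pi^2=h$. In both cases $h$ is the smaller of the two numbers. Equations (20) then yield the other parameters in turn:

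$$
\boxed{\begin{aligned}
h&=\min\left\{c_1/\pi^2,\ \liminf_{k\to\infty}|r_k|^{-1/2k}\right\},\\
g&=\tfrac12\left(c_1/\pi^2-h\right),\\
\Delta^2&=-\tfrac14c_2-\tfrac72\zeta(3)(h+g)(h+3g),\\
\Sigma&=\frac{c_3-\frac{\pi^4}{6}\left[2(h+g)^3+(h+2g)^3-h^3\right]-4\pi^2(h+g)\Delta^2}{\pi^2(\Delta^2+2g^2)} .
\end{aligned}}\tag{21}
$$

The two linear fields are $(\Sigma\pm\Delta)/2$.

Only the last step can fail, and only if $\Delta=g=0$. In that case $b=0$, and Eq. (12) shows that the curve is indeed independent of $\Sigma$. This is the cancellation found in Ref. [4]. Interchanging the linear fields leaves $a$ and $b$ unchanged. We have thus proved our main result.

*Two parameter sets give the same magnetoconductivity on an interval of fields if and only if they have the same $H_\varphi$, the same $H^{(3)}_{SO}$, and one of the following holds:*

1. *They have the same unordered pair $\{H^{(1)}_{SO},H^{(2)}_{SO}\}$.*
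2. *$H^{(3)}_{SO}=0$, and $H^{(1)}_{SO}=H^{(2)}_{SO}$ in each set.*

For a well with a nonzero cubic term, only the first possibility remains.

### B. Background and noise

Data are often fitted to $\kappa f(B)+\Pi(B)$, with a free amplitude $\kappa\ne0$ and a polynomial background $\Pi$. This introduces no new ambiguity. If two such functions agree on an interval, they agree for all $B>0$. By Eq. (11), their behavior as $B\to\infty$ forces the nonconstant parts of $\Pi$ to agree. The coefficient of $\ln B$ then fixes $\kappa$, and $f(0)=0$ fixes the constant in $\Pi$.

The parameters also depend continuously on the data. Restrict $(h,g,a,b)$ to a closed bounded box with $h,g>0$, and let $I$ be a closed interval of positive fields. For two parameter sets, consider

$$
\chi^2=\int_I(f-\tilde f)^2\,dB,\qquad d^2=(h-\tilde h)^2+(g-\tilde g)^2+(\Delta^2-\tilde\Delta^2)^2+(\Sigma-\tilde\Sigma)^2 .
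$$

Both are analytic in the parameters, and by Sec. III A, $d=0$ wherever $\chi=0$.

The Łojasiewicz inequality [15] states that if two functions are analytic near a compact box, and the first vanishes wherever the second does, then the modulus of the first is bounded by a constant times a positive power of the modulus of the second. Thus $d\le C\chi^\nu$ for some $C,\nu>0$. We have not computed these constants.

## IV. Closed-form expressions

The closed formulas of Refs. [1,2,6,9,10] are all finite sums

$$
R_0+\sum_jR_j\,\psi(X_j)+\sum_kR'_k\ln Y_k ,\tag{22}
$$

in which $R_j$, $R'_k$, $X_j$, and $Y_k$ are algebraic functions of the fields. Any $X_j$ that diverges as $B\to0$ does so in a direction other than the negative real axis. We call an expression with these properties a *digamma form*, allowing complex coefficients.

*Fix any $g\ge0$. Neither $f(B)$ nor $\delta\sigma(B)$ equals a digamma form in $(B,h,a,b)$ for all $B>0$ and all $(h,a,b)$ in an open set.*

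The proof uses the classical idea that a closed form restricts how a function can branch. Assume that such a form exists, and take generic $a>b>0$ in the open set.

**Reduction to zero field.** We first show that

$$
G(h)=\mathcal M+\sum_kS_k\ln V_k ,\tag{23}
$$

where $S_k$ and $V_k$ are algebraic in $(h,a,b)$. The term $\mathcal M$ is a finite sum of products of an algebraic function and a meromorphic function of an algebraic argument.

If $f$ is a digamma form, Eq. (23) follows from Eq. (9) at fixed $B$, because $\mathcal T$ is meromorphic in $h$.

If $\delta\sigma(B)$ is a digamma form, let $B\to0$. The algebraic functions have series in fractional powers of $B$, with coefficients algebraic in $(h,a,b)$. Each $\psi(X_j)$ is expanded about the limit of $X_j$, or by Stirling's series if $X_j\to\infty$. The term independent of $B$ then has the form (23). By Eq. (5) this term is $\delta\sigma(0)$, which equals $-\sigma_0(G+\ln h)$ up to a constant.

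**Branching allowed by Eq. (23).** Let $E_3=a^2+b^2+2g$, the largest eigenvalue of $M$. Continue $h$ through the upper half-plane to the vicinity of $-E_3$, and circle this point $m$ times. Choose $m$ so that every algebraic function in Eq. (23) returns to its initial branch.

Then $\mathcal M$ is unchanged, and each logarithm gains an integer multiple of $2\pi i$. For generic $a,b$ these integers are locally constant. The increment of $G$ is therefore an algebraic function of $(h,a,b)$.

**Actual branching.** Let $\varepsilon_1\le\varepsilon_2\le\varepsilon_3$ be the eigenvalues of the zero-field matrix

$$
q^2+2(aq_xJ_y+bq_yJ_x)+M ,
$$

and let $\rho_i(E)=\pi^{-1}\int d^2q\,\delta(E-\varepsilon_i)$. Apart from the subtraction in Eq. (10), $G=\sum_i\int\rho_i(E)\,dE/(E+h)$. We need three properties of these bands.

(i) For a simple eigenvalue $\varepsilon\ge E_3$, first-order perturbation theory gives

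$$
q\,\partial_q\varepsilon=q^2+\varepsilon-\langle M\rangle\ge q^2 ,
$$

where $\langle M\rangle$ is taken in the eigenstate.

(ii) The top eigenvalue is always simple. The $xy$ block of the matrix is diagonal, so interlacing gives $\varepsilon_2\le q^2+a^2+g<q^2+E_3\le\varepsilon_3$. Thus $\varepsilon_3$ has a nondegenerate minimum $E_3$ at $\mathbf q=0$, and by (i) it has no other critical point. Hence $\rho_3$ vanishes below $E_3$ and is analytic on $[E_3,\infty)$.

(iii) The lower bands reach the energy $E_3$ only at $\mathbf q\neq0$, and they are simple there. Off the axes, the matrix in the order $x,z,y$ is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple. On the axis $q_y=0$, the $y$ level decouples and equals $E_3$ at $q^2=a^2+g$. At that point the $xz$ block minus $E_3$ has determinant $-q^2(3a^2+b^2)\ne0$, so there is no crossing. The other axis is treated by exchanging $a$ and $b$. By (i), $\rho_1$ and $\rho_2$ are analytic near $E_3$.

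It follows that near $h=-E_3$,

$$
G=-\rho_3(-h)\ln(h+E_3)+\text{analytic terms}.\tag{24}
$$

The increment of $G$ is $-2\pi i\,m\,\rho_3(-h)$. Therefore $\rho_3$ is algebraic in $(E,a,b)$. By (ii), this holds for all $E\ge E_3$.

**Contradiction.** At large $q$,

$$
\varepsilon_3=q^2+2q\sqrt{a^2\cos^2\varphi+b^2\sin^2\varphi}+O(1).
$$

The area enclosed by the contour $\varepsilon_3=E$ then gives

$$
\int_{E_3}^E\rho_3\,dE'=E-\frac{\ell(a,b)}{\pi}\sqrt E+O(1),\qquad 
\ell=\int_0^{2\pi}\!\sqrt{a^2\cos^2\varphi+b^2\sin^2\varphi}\;d\varphi .\tag{25}
$$

The series of an algebraic $\rho_3$ at $E=\infty$ has coefficients algebraic in $a$ and $b$. So $\ell$ would be algebraic on an open set, and by analyticity for all $a,b>0$.

But $\ell$ is the perimeter of an ellipse with semiaxes $a$ and $b$. As $b\to0$,

$$
\ell=4a+\frac{2b^2}{a}\ln\frac ab+O(b^2),
$$

and an algebraic function cannot contain this logarithm. This completes the proof.

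The known exact solutions lie where the ellipse degenerates. It is a circle when only one linear term is present, and a segment when the two are equal.

## V. Discussion

### A. Comparison with earlier fits

Equation (18) shows why the linear terms are hard to separate. Parameter sets with the same $h$, $g$, and $\Delta$ give curves that agree through second order. They differ at third order by

$$
\frac{\Sigma-\tilde\Sigma}{B^3}\left(\Delta^2\phi_1+g^2\phi_2\right).
$$

The two nearly coincident fits to sample C4 in Ref. [5] are of this kind. Both have $H_\varphi=3.03$ G. Their fields $(H^{(1)}_{SO},H^{(2)}_{SO},H_{SO})$ are $(0.34,4.32,5.98)$ G and $(0,3.97,5.30)$ G. With $g=H_{SO}-\Sigma$, both give $\Delta\approx3.98$ G and $g\approx1.33$ G, while $\Sigma$ is $4.66$ G in one fit and $3.97$ G in the other.

The spin-orbit fields of this sample are not small compared with $H_\varphi$, so Eq. (18) is only a qualitative guide at low fields. Section III applies without that restriction. It shows that the inability to measure more than the difference is a matter of accuracy and not an exact degeneracy.

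### B. Vicinity of the persistent spin helix

For $g=0$, the formula of Ref. [9] corresponds to $\Phi=2e^{-b^2t/2}+e^{-b^2t}\simeq3-2b^2t$, which does not depend on $a$. Equation (15) gives the exact coefficient of $b^2$. It reduces to $-2t$ when $a^2\gg B$ and $a^2\gg1/t$, because the integral is then dominated by its end points, where $w'^2=1$.

For $B\gg a^2,h$ the two results differ in both sign and power. The mismatch of the linear terms changes the field-dependent part of $f$ by $-4\Delta^2/B^2$, according to Eq. (20). The approximate formula gives $+\pi^2b^2/B$. Its use therefore requires $B\ll a^2$ in addition to a small mismatch.

### C. Limits of the results

All statements concern the diffusion theory defined by Eqs. (2)–(4), which describes a real sample only when all fields are well below $H_{tr}$. The limit $B\to\infty$ is used only as a property of this analytic function, so the uniqueness result applies to a measurement window inside the diffusive range.

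Equations (21) prove that the fit is unique. They are not a numerically stable procedure for noisy data. Section IV excludes finite digamma forms, but not infinite series, integral representations, or approximations.

## VI. Conclusion

In the diffusion theory of Ref. [5], a single magnetoconductivity curve determines the dephasing field and the three spin-orbit fields. The only exceptions are the interchange of the linear terms and their exact cancellation. The parameters are given explicitly by Eqs. (21), and the result survives an unknown amplitude and a polynomial background.

The nonadditivity of the spin-splitting terms takes the explicit form of Eqs. (18) and (20), in which the difference of the linear fields enters one order earlier than their sum. The exact digamma formulas known for special couplings cannot be extended to arbitrary Rashba and Dresselhaus terms.

## Appendix: Integrals in Eq. (17)

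Set $B=1$; the field is restored by dimensions. Let $\xi=t/2$, $s=\sinh\xi$, and $c=\cosh\xi$. Then

$$
w=\frac{c-\cosh(\xi-\tau)}{s},\qquad w^2-w'^2=\frac{c^2+1-2c\cosh(\xi-\tau)}{s^2}.
$$

Integration over $\tau$ gives

$$
I_0=\frac{2[\xi(c^2+1)-2cs]}{s^2},\qquad 
I_1=\frac{2[\xi c(c^2+2)-s(2c^2+1)]}{s^3},\qquad 
I_2=2\left(\frac{\xi c}{s}-1\right).
$$

The function $z=1/2s$ obeys $4\ddot z=z+8z^3$, where dots denote $d/dt$. With this relation,

$$
tzI_0=4\frac{d}{dt}\left(t^2\dot z\right),\qquad 
tzI_1=-4t^2\dddot z-12t\ddot z-t\frac{d}{dt}(tz),\qquad 
tzI_2=-2t\frac{d}{dt}(tz).
$$

Each right-hand side vanishes for $z=1/t$. We may therefore replace $z$ by $z-1/t$, which is smooth, vanishes at $t=0$, and has Laplace transform $-F(x)$. The boundary terms arising from $\ddot z$ and $\dddot z$ are removed by the factors $t$ and $t^2$, which act as derivatives in $x$. With $u=xF'$,

$$
\int_0^\infty e^{-xt}\,tz\,\{I_0,\;I_1,\;I_2\}\,dt=\left\{-4(xu)',\;\left[(1+4x^2)u\right]',\;2u'\right\}.
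$$

At large $x$, $u=-1/(12x^2)+7/(240x^4)+\dots$. The three transforms then tend to $-1/(3x^2)$, $-1/(15x^3)$, and $1/(3x^3)$, which are their zero-field values. Substituting Eq. (17) into Eq. (4) and subtracting these values gives Eqs. (18) and (19).

## References

[1] S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980).

[2] B. L. Altshuler, A. G. Aronov, A. I. Larkin, and D. E. Khmelnitskii, Sov. Phys. JETP **54**, 411 (1981).

[3] S. V. Iordanskii, Yu. B. Lyanda-Geller, and G. E. Pikus, JETP Lett. **60**, 206 (1994).

[4] F. G. Pikus and G. E. Pikus, Phys. Rev. B **51**, 16928 (1995).

[5] W. Knap *et al.*, Phys. Rev. B **53**, 3912 (1996); arXiv:cond-mat/9602068.

[6] A. Punnoose, Appl. Phys. Lett. **88**, 252113 (2006).

[7] L. E. Golub, Phys. Rev. B **71**, 235310 (2005); M. M. Glazov and L. E. Golub, Semiconductors **40**, 1209 (2006).

[8] M. Kammermeier, P. Wenk, and J. Schliemann, Phys. Rev. Lett. **117**, 236801 (2016).

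[9] P. J. Weigele *et al.*, Phys. Rev. B **101**, 035414 (2020).

[10] M. Kammermeier, T. Saito, D. Iizasa, U. Zülicke, and M. Kohda, arXiv:2112.03966.

[11] D. C. Marinescu, P. J. Weigele, D. M. Zumbühl, and J. C. Egues, Phys. Rev. Lett. **122**, 156601 (2019).

[12] S. Chakravarty and A. Schmid, Phys. Rep. **140**, 193 (1986).

[13] S. A. Studenikin *et al.*, arXiv:cond-mat/0206323.

[14] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).

[15] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).
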